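# The cover time of the frog model on random regular graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the frog model, awake particles perform random walks and wake the sleeping particles that they meet. We run it on a random $d$-regular graph with $n$ vertices, with an i.i.d. number of particles of mean $\lambda$ at each vertex. For every $d\ge3$ and $\lambda>0$, the time until all vertices have been visited is
$$\Big(\frac1\rho+\frac{d-1}{\lambda(d-2)}\Big)\log n+O_P(1),$$
where $\rho$ is the growth rate of the model on the $d$-regular tree. We show that the growth on the tree is purely exponential and that typical vertices of the graph are reached at time $\rho^{-1}\log n+O_P(1)$. Measured from the average visiting time, the cover time has an explicit discretized Gumbel law. For Poisson particle numbers, no $d$-regular graph is covered asymptotically faster.

## 1. Introduction

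The frog model describes an infection or a rumor that is carried by random walks. At time 0 one frog is awake at a vertex $o$ of a connected graph, and every other vertex $x$ holds $\eta_x$ sleeping frogs. Awake frogs perform independent simple random walks in discrete time. The frogs at $x$ wake at the time $T(x)$ when $x$ is first visited. The $\eta_x$ are independent copies of a variable $\eta$ with
$$\lambda=E\eta>0,\qquad E\eta^2<\infty .$$
The usual choices are $\eta\equiv1$ and $\eta$ Poisson. We are interested in the visited set $A_t=\{x:T(x)\le t\}$ and, on a graph with $n$ vertices, in the *cover time* $\tau_n=\max_xT(x)$.

On the complete graph with $\eta\equiv1$ the model is equivalent to the push protocol, and $\tau_n=\log_2n+\log n+O_P(1)$; see Frieze and Grimmett (1985) and Pittel (1987). Cartern et al. (2015) asked for the cover time on sparse Erdős–Rényi graphs and on other finite graphs. For a regular tree of height $h$, Hermon (2018) and Hoffman, Johnson and Junge (2019) showed that it has order $h\log h$ at high density and is $\exp(\Theta(\sqrt h))$ at low density. On regular expanders, Benjamini, Fontes, Hermon and Machado (2020) proved that Poisson frogs with lifetime $O(\log n)$ visit every vertex. That result bounds the length of each walk, not the elapsed time.

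On random regular graphs, sharp results are known for three related processes:

- the push protocol [Fountoulakis and Panagiotou (2013)];
- infections among at most $n^\varepsilon$ walkers [Cooper, Frieze and Radzik (2009), Abdullah, Cooper and Draief (2015)];
- the cover time of a single walk [see Hartung and Klippel (2026)].

As far as we know, even the first-order asymptotics of $\tau_n$ on these graphs were open. One obstacle is that the frog model is not a branching process even on a tree, since frogs turn back and compete for the same vertices.

We begin with the tree. Fix $d\ge3$, put $b=d-1$, and let $\mathbb T$ be the infinite $d$-regular tree. A tilde marks quantities for the model on $\mathbb T$.

**Theorem 1.** *There are constants $\rho,c,C\in(0,\infty)$, depending only on $d$ and the law of $\eta$, such that for all $t\ge 0$*
$$ce^{\rho t}\le E|\tilde A_t|\le Ce^{\rho t},\qquad E|\tilde A_t|^2\le Ce^{2\rho t}.$$
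*The variables $e^{-\rho t}|\tilde A_t|$ are tight in $(0,\infty)$.*

Now let $G$ be a uniformly chosen simple $d$-regular graph on $n$ vertices, with $dn$ even, and let $o$ be a uniform vertex. The growth rate of the tree persists until a positive fraction of $G$ has been visited.

**Theorem 2.** *The variables $n^{-1}\sum_x|T(x)-\rho^{-1}\log n|$ are tight. In particular, the average visiting time $\bar T=n^{-1}\sum_xT(x)$ equals $\rho^{-1}\log n+O_P(1)$.*

To describe the last vertices, let $\gamma=(d-2)/(d-1)$ be the escape probability of the walk on $\mathbb T$. Let $\varphi(p)=-\log E(1-p)^\eta$, and put
$$\kappa=\frac{\lambda d}{(d-1)(d-2)}+\sum_{\ell\ge1}db^{\ell-1}\big[\varphi(b^{-\ell})-\lambda b^{-\ell}\big],\qquad t_*=\Big(\frac1\rho+\frac1{\lambda\gamma}\Big)\log n .$$
The series converges, and it vanishes when $\eta$ is Poisson.

Heuristically, new frogs arrive at a vertex at rate $\lambda\gamma|A_s|/n$ at time $s$. For late $t$ these rates add up to about $\lambda\gamma(t-\bar T)$, and $\kappa$ corrects for the frogs that start nearby. The number of unvisited vertices at time $t$ should therefore be approximately Poisson with mean
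$$\Lambda_t=n\exp\{-\lambda\gamma(t-\bar T)-\kappa\}.$$

**Theorem 3.** *Let $t=t(n)$ be integers with $t-t_*$ bounded. For every $j\ge0$ and every bounded continuous function $g$ on $(0,\infty)$,*
$$E\Big[g(\Lambda_t)\Big(1\{n-|A_t|=j\}-e^{-\Lambda_t}\frac{\Lambda_t^j}{j!}\Big)\Big]\to0 .$$
*Consequently $\tau_n-t_*$ is tight, and the total variation distance between the laws of*
$$\tau_n\qquad\text{and}\qquad\Big\lceil\bar T+\frac{\log n-\kappa+\xi}{\lambda\gamma}\Big\rceil$$
*tends to 0. Here $\xi$ is independent of $\bar T$ and $P(\xi\le y)=\exp(-e^{-y})$.*

Thus the transition between slow and fast covering seen on finite trees does not occur on $G$. We do not obtain a closed formula for $\rho$, or a limit law for the tight shift $\bar T-\rho^{-1}\log n$. Our last result says that $G$ is asymptotically the fastest graph of its degree.

**Theorem 4.** *If $\eta$ is Poisson, there is a constant $C$ such that $P(\tau_n\ge t_*-C\log\log n)\to1$ along every sequence of connected $d$-regular graphs with $n\to\infty$ vertices.*

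Several of our tools have precedents.

- The comparison with a covering graph follows Benjamini and Schramm (1996).
- Bounding a growth rate on a tree from both sides, by submultiplicativity and by disjoint subtrees, is familiar from the contact process; see Morrow, Schinazi and Zhang (1994).
- Chatterjee and Durrett (2011) treated Aldous' gossip process by comparing it with a process without overlaps, up to a quadratic error, and by expressing vacancy probabilities as exponentials of past coverage. Lemmas 3.2 and 5.1 are versions of these two devices.
- Lemma 4.1 combines edge switching, as in the local resampling of Bauerschmidt, Huang and Yau (2019), with the symmetrization of Vapnik and Chervonenkis (1971).

Section 2 contains the proof of Theorem 1. Section 3 transfers the growth from $\mathbb T$ to $G$, and Section 4 shows that $A_t$ is well spread around every vertex. Theorem 2 is proved in Section 5, and Theorems 3 and 4 in Section 6. Constants $c,C$ may change from line to line, and "whp" means with probability tending to 1.

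## 2. Growth of the frog model on the tree

We give each frog its path in advance. A *chain* from $o$ to $x$ is a sequence of distinct vertices $o=x_0,\dots,x_k=x$, together with an initial segment, ending at $x_{i+1}$, of the path of a frog from $x_i$ for each $i<k$. Its *duration* is the total number of steps. Then $T(x)$ is the least duration of a chain to $x$, and an optimal chain reaches each $x_i$ at time $T(x_i)$.

Let $Z_t$ be the number of frogs awake at time $t$. Put $m(t)=E|\tilde A_t|$, $M(t)=E\tilde Z_t$ and $q=P(\eta\ge1)$. Since $\eta_x$ is independent of $\tilde T(x)$, we have $M(t)=1+\lambda(m(t)-1)$.

**Lemma 2.1.** *Start a frog model on a $d$-regular multigraph with $k$ awake frogs. Suppose that some set of unoccupied vertices carries i.i.d. sleeping frogs and that the other vertices carry none. This model can be coupled with $k$ independent copies of the model on $\mathbb T$ so that its numbers of awake frogs and of visited vertices never exceed the corresponding sums over the copies.*

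*Proof.* Choose a covering map from the $i$th tree that sends the root to the position of the $i$th frog. Let that frog follow the image of the root frog. Suppose that a vertex $y$ of the given set is first visited at time $s$. Pick one visitor, and let $\tilde y$ be the position of its lift at that step of its path. Use the images of the frogs from $\tilde y$ as the frogs from $y$. The construction has not examined these frogs before, so it has the right law. By induction the tree model visits $\tilde y$ by time $s$, and both inequalities follow. ∎

Applying the lemma to the state at time $t$ gives $M(t+s)\le M(t)M(s)$. Hence
$$\rho=\lim_{t\to\infty}t^{-1}\log m(t)\ \text{ exists, and }\ m(t)\ge cM(t)\ge ce^{\rho t}. \tag{2.1}$$
Root $\mathbb T$ at $o$, and let $\mathbb T_x$ consist of $x$ and its descendants.

**Lemma 2.2.** $\rho>0$.

*Proof.* Fix $j\ge1$. If $x$ has a frog and its first frog stays in $\mathbb T_x$ for $j$ steps, let the offspring of $x$ be the leaves of the range of these steps. Here a leaf is a visited vertex with no visited child. Otherwise $x$ has no offspring.

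The offspring have disjoint subtrees. So after the first generation, which is nonempty, this is a Galton–Watson process with some mean $\mu_j$, and $m(jk)\ge\mu_j^{k-1}$.

A walk stays in $\mathbb T_x$ forever with positive probability, and the number of leaves of its range never decreases. Each time it reaches a new maximal depth, it has probability at least $d^{-2}$ of creating a further leaf, by stepping back and then to a sibling. Hence $\mu_j\to\infty$, and we can choose $j$ with $\mu_j>1$. ∎

The next estimate says that a distant vertex has little effect on the growth. Let $D_t(w)$ be the set of $x\in\tilde A_t$ for which the route of some optimal chain passes through $w$. Put
$$\varepsilon_r=\sum_{u\ge r}(1+\lambda(u+1))e^{-\rho u},$$
which tends to 0 by Lemma 2.2.

**Lemma 2.3.** *Suppose that $w$ is at distance $r\ge1$ from $o$ and that $m(u)\le Ke^{\rho u}$ for all $u\le t$. Then $E|D_t(w)|\le K\varepsilon_re^{\rho t}$.*

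*Proof.* Suppose an optimal chain to $x$ is at $w$ at time $u$. Then $r\le u\le t$, and an awake frog stands at $w$ at time $u$. We can choose this frog so that $x$ is reached within time $t-u$ from its future path, using otherwise only frogs from outside $\tilde A_u$. Given the past, the expected number of vertices reached in this way from one frog is at most $m(t-u)$.

The transition kernel is symmetric. So for each $j$, the expected number of frogs other than the root frog whose path is at $w$ after $j$ steps is at most $\lambda$. The expected number of awake frogs at $w$ at time $u$ is therefore at most $1+\lambda(u+1)$. Summing over $u$ gives the bound. ∎

**Lemma 2.4.** $m(t)\le Ce^{\rho t}$ *and* $E|\tilde A_t|^2\le Ce^{2\rho t}$.

*Proof.* Let $f(t)=e^{-\rho t}E|\{x:\tilde T(x)=t\}|$. For the first claim it is enough to bound $f(t)$ at those $t\ge1$ with $f(t)=\max_{u\le t}f(u)$. For such $t$ we have $m(u)\le C_1f(t)e^{\rho u}$ for $u\le t$, where $C_1=(1-e^{-\rho})^{-1}$. Fix $r$ with $C_1\varepsilon_r\le1/2$. If $w$ is at distance $r$ from the starting point, Lemma 2.3 gives
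$$E|\{x:\tilde T(x)=t\}\setminus D_t(w)|\ge f(t)e^{\rho t}/2. \tag{2.2}$$

We define the offspring of a vertex $w\ne o$ as follows. With probability $c_1=q(b/d)^r$, it has a frog and its first frog makes its first $r$ steps away from $o$, arriving at some $y$. If this fails, $w$ has no offspring. If it succeeds, start a frog model at $y$ with this frog, using only the sleeping frogs in $\mathbb T_w\setminus\{w,y\}$. The offspring of $w$ are the vertices of $\mathbb T_w$, off the path from $w$ to $y$, that this model first visits at its time $t$. By (2.2), applied to the model started at $y$, their mean number $\mu$ satisfies
$$\mu\ge c_1\big(f(t)e^{\rho t}/2-r\big).$$

The subtrees of the offspring are disjoint, and none of their frogs has been examined. Starting from the vertex visited at time 1, we therefore obtain a Galton–Watson process whose $k$th generation lies in $\tilde A_{1+k(t+r)}$. By (2.1), $\mu\le e^{\rho(t+r)}$. Hence $f(t)\le2(r+e^{\rho r}/c_1)$.

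For the second claim, choose $j$ with $M(j)e^{-2\rho j}\le1/2$. By Lemma 2.1, $|\tilde A_{j+s}|$ is dominated by the bounded variable $|\tilde A_j|$ plus a sum of $\tilde Z_j$ independent copies of $|\tilde A_s|$. Since $E\tilde Z_j^2<\infty$,
$$E|\tilde A_{j+s}|^2\le M(j)E|\tilde A_s|^2+Cm(s)^2 .$$
Thus $v_s=e^{-2\rho s}E|\tilde A_s|^2$ satisfies $v_{j+s}\le v_s/2+C$, so it is bounded. ∎

*Proof of Theorem 1.* By (2.1) and Lemma 2.4, $c_2e^{\rho t}\le m(t)\le C_2e^{\rho t}$. It remains to show that $e^{-\rho t}|\tilde A_t|$ is unlikely to be small.

Given $K$, choose $r$ with $KC_2\varepsilon_r\le c_2/2$. For $0\le i\le K$, let $x_i$ be the first position of the root frog at distance $3ri$ from $o$. For $i\ge1$, delete the vertices at distance $r$ from $x_i$ on the paths to the other $x_j$, and let $\mathcal C_i$ be the component of $x_i$. The sets $\mathcal C_i$ are disjoint and do not contain $o$.

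Let $Y_i$ count the vertices reached by chains of duration at most $t$ that begin with the first frog from $x_i$ and stay in $\mathcal C_i$. Put $Y_i=0$ if $x_i$ has no frog. Given the path of the root frog, the $Y_i$ are independent. By Lemmas 2.3 and 2.4, their means are at least $qc_2e^{\rho t}/2$ and their second moments are at most $Ce^{2\rho t}$. The Paley–Zygmund inequality gives a constant $c>0$, independent of $K$ and $t$, such that
$$P\big(|\tilde A_{t+j}|<ce^{\rho t}\big)\le(1-c)^K+P(\text{the root frog has not reached }x_K\text{ by time }j).$$
The right side is small if we take first $K$ and then $j$ large. ∎

## 3. Time to reach a positive fraction of $G$

In this section and the next we use the configuration model. Each vertex has $d$ numbered half-edges, and the $dn$ half-edges are paired uniformly. The result is simple with probability bounded away from 0, and given this it is a uniform simple graph [Bollobás (1980)]. A *nonbacktracking walk* leaves each vertex by a uniform half-edge other than the one by which it arrived.

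Let $\pi:\mathbb T\to G$ be a random covering map that sends the root to $o$. At each vertex of $\mathbb T$, the edges to its children are assigned uniformly to the available half-edges. The uniform measure is stationary for the nonbacktracking walk, so the law of $\pi$ does not depend on the choice of root. In particular, a self-avoiding path in $\mathbb T$ is mapped to a nonbacktracking walk with a uniform start.

**Lemma 3.1.** *If $u\ne u'$ are at distance $\ell\le\log^2n$ in $\mathbb T$, then $P(\pi(u)=\pi(u'))\le C/n$.*

*Proof.* Reveal the pairing along the nonbacktracking walk $X_0,\dots,X_\ell$. Call a step a *collision* if it reveals a new edge leading to a vertex already seen. The event $X_\ell=X_0$ requires a collision, and two or more collisions have probability $O(\ell^4/n^2)$.

The probability that the first collision occurs at step $j$ and lands on $X_i$ is at most $C/n$. The revealed edges then form a path of length $i$ with a cycle attached. To end at $X_0$ without another collision, the walk must wind around the cycle and then go down the path. So $i\le\ell-j$, and the last $\ell-j$ steps are prescribed. Writing $h=\ell-j$, the total probability is at most $(C/n)\sum_{h\ge0}(h+1)b^{-h}$. ∎

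Put $a_s=|A_s|/n$ and $t_0=\lfloor\rho^{-1}\log n\rfloor$. By Lemmas 2.1 and 2.4, on every $d$-regular graph
$$E|A_s|+EZ_s\le Ce^{\rho s}. \tag{3.1}$$

**Lemma 3.2.** *For every $\beta>0$ there is an $\varepsilon>0$ such that $P(a_{t_0}\ge\varepsilon)\ge1-\beta$ for large $n$.*

*Proof.* Use the coupling of Lemma 2.1 with $\pi$ independent of the tree model. Call $u\in\mathbb T$ *shadowed* if $\pi(u)=\pi(u')$ for some $u'\ne u$ with $\tilde T(u')\le\tilde T(u)$. Let $t=t_0-K$. For each $x\in\tilde A_t$ fix an optimal chain $x_0,\dots,x_k$, and call $x$ *lost* if one of the $x_i$ is shadowed.

Suppose $x$ is not lost. By induction on $i$, the vertex $\pi(x_i)$ is first visited at some time $s\le\tilde T(x_i)$. It takes its frogs from a lift $u'$ with $\tilde T(u')\le s$, and $u'=x_i$ because $x_i$ is not shadowed. Thus $\pi(x)\in A_t$. Moreover, vertices that are not lost have distinct images.

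The $x_i$ have distinct visiting times. By Lemma 3.1, given the tree model, $x$ is lost with probability at most $(C/n)\sum_{s\le t}|\tilde A_s|$. The expected fraction of $\tilde A_t$ that is lost is therefore at most $Ce^{-\rho K}$, and
$$P\big(|A_t|<|\tilde A_t|/2\big)\le2Ce^{-\rho K}.$$
Take $K$ large and apply Theorem 1. ∎

## 4. Equidistribution of $A_t$

Put
$$R=\lceil(\log\log n)^2\rceil,\qquad L=\lfloor\log^2n\rfloor,\qquad\delta=(\log n)^{-3}.$$
Then $b^R=n^{o(1)}$, while $e^{-cR}$ is eventually smaller than any power of $1/\log n$. Let $Q$ be the transition matrix of the simple random walk on $G$, and fix $\theta\in(2\sqrt b/d,1)$. Call $G$ *good* if it is simple and the following hold.

* **(G1)** Apart from the simple eigenvalue 1, the eigenvalues of $Q$ have modulus at most $\theta$.
* **(G2)** Every ball of radius $R$ contains at most one cycle.
* **(G3)** At most $b^{5R}$ vertices have a cycle in their ball of radius $2R$.

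A uniform simple $d$-regular graph is good whp. Property (G1) is the theorem of Friedman (2008). Property (G2) holds even for radius $\frac15\log_bn$, by Lemma 2.1 of Lubetzky and Sly (2010). For (G3), exposing the $O(b^{2R})$ pairings in a ball closes a cycle with probability $O(b^{4R}/n)$, and Markov's inequality applies.

Define the event
$$\mathcal E=\{Q^R(y,A_s)\ge a_s-2\delta\ \text{ for all vertices }y\text{ and all }s\le L\}.$$

**Lemma 4.1.** *For large $n$, $P(G\text{ is good},\ \mathcal E^c)\le\exp(-\frac19\log^3n)$.*

*Proof.* Let $N_\ell$ be the $\ell$-step kernel of the nonbacktracking walk. Lifting to $\mathbb T$ shows that $Q^R$ is a mixture of the $N_\ell$, $\ell\le R$. The walk on $\mathbb T$ has outward drift at least $1/3$, so the values $\ell<R/4$ have total weight at most $e^{-cR}\le\delta$.

Fix $y$, $s\le L$ and $\ell\in[R/4,R]$. Let $\mathcal B$ be the event that $G$ is good and $N_\ell(y,A_s)<a_s-\delta$. By a union bound it is enough to prove
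$$P(\mathcal B)\le2\exp(-\tfrac18\log^3n). \tag{4.1}$$

Encode the path of each frog by the numbers of the half-edges through which it leaves successive vertices. These data, the frog counts and $o$ are independent of the pairing, and we condition on them.

Let $J=\lceil\log^9n\rceil$. Sample independent nonbacktracking walks of length $\ell$: walks $W_1,\dots,W_J$ from $y$, and walks $W_1',\dots,W_J'$ from uniform vertices. Call their endpoints $x_i$ and $x_i'$. The joint law of the pairing and the walks is uniform.

Mark the $\lceil\ell/2\rceil$th edge of each walk. Let $\mathcal D$ be the event that each marked edge is traversed only once by all $2J$ walks together. Let $B\subset A_s$ be the set of vertices reached by chains of duration at most $s$ that use no marked edge, and put
$$S=\sum_{i=1}^J\big(1_B(x_i')-1_B(x_i)\big).$$

*Step 1: symmetry.* Suppose $\mathcal D$ holds. Let $W_i$ cross its marked edge from the half-edge $e$ to the half-edge $h$, and let $W_i'$ cross its marked edge from $e'$ to $h'$. Replace these two pairs by $\{e,h'\}$ and $\{e',h\}$, and exchange the remaining parts of the two walks.

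This is a measure-preserving involution of $\mathcal D$. It exchanges $x_i$ with $x_i'$ and leaves $B$ and the other endpoints unchanged. The involutions for different $i$ commute. Averaging over the group that they generate and using Hoeffding's inequality, we get
$$P(\mathcal D,\ S\ge\delta J/2)\le\exp(-\delta^2J/8)\le\exp(-\tfrac18\log^3n). \tag{4.2}$$

*Step 2: a pairing in $\mathcal B$.* Fix such a pairing. We show that the event in (4.2) has conditional probability at least $1/2$, which gives (4.1).

In a graph with at most one cycle, two vertices are joined by at most two nonbacktracking paths of a given length. So by (G2), for $R/8\le j\le R$, the $j$th step of a nonbacktracking walk from any vertex crosses a given edge with probability at most $\alpha=4b^{-R/8}$.

The probability that some marked edge is used by another walk is thus at most $4J^2R\alpha$. An edge that a single walk uses twice must lie on the cycle in the $R$-ball around its start, or on the path from the start to that cycle. There are at most $3R+1$ such edges. Hence $\mathcal D$ fails with probability $O(J^2R\alpha)=o(1)$.

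For each $x\in A_s$ fix a chain of duration at most $s$. It uses at most $L$ edges. Given $x_i'$, the reversal of $W_i'$ is a nonbacktracking walk from $x_i'$, and the other walks are independent of it. So the probability that some $x_i'$ lies in $A_s\setminus B$ is at most $2J^2L\alpha=o(1)$. Outside this event,
$$S\ge\sum_{i=1}^J\big(1_{A_s}(x_i')-1_{A_s}(x_i)\big).$$
The last sum has mean at least $\delta J$ and variance at most $J$. Since $\delta^2J\to\infty$, it exceeds $\delta J/2$ with probability $1-o(1)$. ∎

From now on we condition on $G$ being good. This event has probability bounded away from 0, so Lemma 3.2 remains valid, and $P(\mathcal E^c)=o(n^{-k})$ for every $k$.

## 5. Decay of the unvisited set

Let $\mathbf P_x$ be the law of a simple random walk $X$ on $G$ from $x$. Let $H_V$ and $H_V^+$ be its first times in $V$ among the times $\ge0$ and $\ge1$, respectively. All sets $V$ below have bounded size, on which constants may depend, and contain at most two neighbors of any vertex.

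We need four consequences of (G1). Let $0\le r\le u\le L$. Since $Q^j(x,y)\le1/n+\theta^j$ and $\|Q^j1_V\|_2\le C(n^{-1/2}+\theta^j)$,
$$\mathbf P_x(r<H_V^+\le u)\le C(\theta^r+u/n), \tag{5.1}$$
$$\sum_x\mathbf P_x(r<H_V\le L)^2\le C(\theta^{2r}+L^2/n). \tag{5.2}$$
If $|A|=an$, the Markov property at time $r$ gives
$$\frac1n\sum_v\big|\mathbf P_v(H_v^+>r,X_u\in A)-a\,\mathbf P_v(H_v^+>r)\big|\le\frac1n\sum_vQ^r|Q^{u-r}1_A-a|(v)\le\theta^{u-r}. \tag{5.3}$$
Finally, the last-exit decomposition $1=\sum_{j=0}^{2L}Q^j(v,v)\mathbf P_v(H_v^+>2L-j)$ shows that for large $n$ and all $v$,
$$\mathbf P_v(H_v^+>L)\ge c_0:=(1-\theta)/2. \tag{5.4}$$

For $t\le L$ and $x\notin V$, put $p_x=\mathbf P_x(H_V\le t-T(x))$. This is less than 1, because the walk can oscillate along an edge outside $V$. Define
$$\Psi_t(V)=\sum_{x\notin V\cup\{o\}}\varphi(p_x),\qquad\Phi_t(V)=\sum_{x\notin V}p_x=\sum_{v\in V}\sum_{u=1}^t\mathbf P_v(H_V^+>u,\ X_u\in A_{t-u}). \tag{5.5}$$
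The last equality comes from reversing the walk.

We also define a *modified model*, whose quantities carry a superscript $V$. Suppose that it first visits $x\notin V\cup\{o\}$ at time $s\le t$. If none of the frogs from $x$ hits $V$ within $t-s$ steps, they are kept. Otherwise they are replaced by an independent sample conditioned on this event.

**Lemma 5.1.** *Given $G$ and $o$, for every function $F\ge0$ of $(A_s)_{s\le t}$,*
$$E\big[1\{V\cap A_t=\emptyset\}e^{\Psi_t(V)}F\big]=E\big[1\{\text{the root frog avoids }V\text{ up to time }t\}F^V\big]. \tag{5.6}$$
*In particular, for all $z$,*
$$P\big(V\cap A_t=\emptyset,\ \Phi_t(V)\ge z\big)\le Ce^{-\lambda z}. \tag{5.7}$$

*Proof.* Record, for each $x\in A_t$, its number of frogs and the first $t-T(x)$ steps of each. The probability of a possible record is the product of the probabilities of its entries. If no recorded path meets $V$, then passing to the modified model divides the factor for $x\ne o$ by $E(1-p_x)^\eta=e^{-\varphi(p_x)}$. Summing over these records gives (5.6).

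From $(1-p)^\lambda\le E(1-p)^\eta\le1-\lambda p+p^2E\eta^2$ we get
$$\varphi(p)\ge\lambda p-Cp^2\ \text{ on }[0,1),\qquad\varphi(p)\le\lambda p+Cp^2\ \text{ on }[0,3/4]. \tag{5.8}$$
By (5.2) with $r=0$, $\Psi_t(V)\ge\lambda\Phi_t(V)-C$. Taking $F=1$ gives (5.7). ∎

Let $\Phi_t'(V)$ be the part of the double sum in (5.5) with $u>2R$, and let $\operatorname{cap}(V)=\sum_{v\in V}\mathbf P_v(H_V^+>R)$.

**Lemma 5.2.** *On $\mathcal E$, uniformly in $V$ and $t\le L$,*
$$\Phi_t'(V)\ge\operatorname{cap}(V)\sum_{s<t-2R}a_s-o(1).$$

*Proof.* The inequality that defines $\mathcal E$ also holds for every higher power of $Q$. For $u>2R$, (5.1) and the Markov property at time $R$ therefore give
$$\mathbf P_v(H_V^+>u,X_u\in A_{t-u})\ge\mathbf P_v(H_V^+>R)\,a_{t-u}-3\delta.$$
Sum over $u$ and $v$, and note that $\delta L\to0$. ∎

**Lemma 5.3.** *For each $\varepsilon>0$ there are $c,C>0$ such that*
$$E[1-a_{t_0+s};\ a_{t_0}\ge\varepsilon]\le C(e^{-cs}+s/n)\qquad\text{for }0\le s\le L-t_0.$$
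*Moreover, $\tau_n\le L$ whp.*

*Proof.* We may assume $s\ge1$. Let $t=t_0+s$ and $r=\lfloor s/4\rfloor$. In (5.5) keep the terms with $s/2<u\le s$, for which $A_{t-u}\supset A_{t_0}$. By (5.1), (5.3) and (5.4), if $a_{t_0}\ge\varepsilon$ then
$$\Phi_t(\{v\})\ge c_0\varepsilon s/2-\Delta(v),$$
where $\Delta\ge0$ has average at most $Cs(\theta^r+s/n)$ over $v$. So $\Phi_t(\{v\})\ge c_0\varepsilon s/4$ for all but a fraction $C(\theta^r+s/n)/\varepsilon$ of the vertices. Now (5.7) gives the first claim.

On $\mathcal E\cap\{a_{t_0}\ge\varepsilon\}$, Lemma 5.2 and (5.4) give $\Phi_L(\{v\})\ge c_0\varepsilon L/2$ for every $v$. The second claim follows from (5.7), a union bound and Lemma 3.2. ∎

*Proof of Theorem 2.* We have
$$\frac1n\sum_x|T(x)-t_0|=\sum_{s<t_0}a_s+\sum_{s\ge t_0}(1-a_s).$$
The first sum has bounded mean by (3.1). The second has bounded mean on $\{a_{t_0}\ge\varepsilon,\ \tau_n\le L\}$ by Lemma 5.3. By Lemmas 3.2 and 5.3, this event has probability close to 1 when $\varepsilon$ is small and $n$ is large. ∎

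The same two lemmas show that, in probability,
$$L(1-a_{t_0+R})\to0\qquad\text{and}\qquad\sum_{s\ge t_0+R}(1-a_s)\to0. \tag{5.9}$$

## 6. Fluctuations of the cover time

Fix integers $t$ with $t-t_*$ bounded, and let $U$ be the complement of $A_t$. Put
$$\psi=\kappa+\lambda\gamma\Big(2R+\sum_{s<t-2R}a_s\Big),\qquad\Lambda=ne^{-\psi}.$$
Since $\bar T=\sum_{s\ge0}(1-a_s)$, (5.9) implies that $\Lambda/\Lambda_t\to1$ in probability. By Theorem 2, $\Lambda$ is tight in $(0,\infty)$.

Call a vertex *ordinary* if its ball of radius $2R$ is a tree that does not contain $o$. By (G3), only $n^{o(1)}$ vertices are not ordinary. Call a $k$-tuple $V$ *separated* if its vertices are ordinary and at mutual distances greater than $2R$.

Let $U^*$ be the set of ordinary $v\in U$ such that all other vertices within distance $2R$ of $v$ lie in $A_{t-2R}$. Any tuple of distinct vertices of $U^*$ is separated. We will compute the factorial moments of $|U^*|$.

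**Lemma 6.1.** *Uniformly over separated $k$-tuples $V$ and over all values of the times $T(x)$,*
$$\Psi_t(V)\le k(\kappa+2\lambda\gamma R)+\lambda\Phi_t'(V)+o(1).$$
*If $V\subset U^*$, then equality holds.*

*Proof.* Replacing $T(x)$ by $\min\{T(x),t-2R\}$ for $x\notin V$ does not change $\Phi_t'$ and can only increase $\Psi_t$. So it is enough to prove equality when every $x\notin V$ within distance $2R$ of $V$ lies in $A_{t-2R}$.

Let $\gamma_u$ be the probability that the walk on $\mathbb T$ does not return to its start in $u$ steps. Each term with $u\le2R$ in (5.5) then equals $\gamma_u$. From a neighbor, the walk on $\mathbb T$ hits the start with probability $1/b$. Conditioned on doing so, it moves toward the start with probability $b/d$ at each step, and so takes mean time $d/(d-2)$. Hence
$$\sum_{u\ge1}(\gamma_u-\gamma)=\frac{d}{(d-1)(d-2)},$$
which accounts for the first term of $\kappa$.

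It remains to evaluate $\Psi_t(V)-\lambda\Phi_t(V)$. By (5.1), $p_o=o(1)$. For fixed large $r$, the vertices at distance greater than $r$ from $V$ contribute $O(\theta^{2r})+o(1)$, by (5.2) and (5.8). For $\ell\le r$ there are $kdb^{\ell-1}$ vertices at distance $\ell$ from $V$. Each has $p_x=b^{-\ell}+o(1)$, by (5.1) and the tree structure of the balls. Letting $r\to\infty$ gives $k$ times the series in $\kappa$. ∎

Write $(N)_k=N(N-1)\cdots(N-k+1)$, and put
$$\mu_k(g)=E\big[(|U^*|)_k\,\Lambda^{-k}g(\Lambda);\ \mathcal E\big].$$
A separated $k$-tuple has $\operatorname{cap}(V)\ge k\gamma$. So Lemmas 5.2 and 6.1 give $\Psi_t(V)\ge k\psi-o(1)$ on $\mathcal E\cap\{V\subset U^*\}$. Since $\Lambda^{-k}=n^{-k}e^{k\psi}$, summing (5.6) with $F=1$ over separated $V$ yields
$$\mu_k(1)\le1+o(1). \tag{6.1}$$

Before proving the matching lower bound, we show that the restriction to $U^*$ is harmless.

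**Lemma 6.2.** *Fix $K$ and let $\mathcal F=\mathcal E\cap\{\Lambda\le K\}$. Given $G$ and $o$, uniformly over separated $k$-tuples $V$,*
$$P(\mathcal F,\ V\subset U,\ V\not\subset U^*)=o(n^{-k}).$$
*Moreover, $U=U^*$ whp.*

*Proof.* On $\mathcal F$ we have $\lambda\gamma\sum_{s<t-4R}a_s\ge(1-o(1))\log n$. Applying Lemma 5.2 and (5.7) to a set $W$ at time $t-2R$, we get
$$P(\mathcal F,\ W\cap A_{t-2R}=\emptyset)\le n^{-\operatorname{cap}(W)/\gamma+o(1)}. \tag{6.2}$$

If $V\subset U$ and $V\not\subset U^*$, then $W=V\cup\{x\}$ misses $A_{t-2R}$ for one of the $n^{o(1)}$ vertices $x\notin V$ within distance $2R$ of $V$. There are two cases.

- If $x$ is at distance greater than $R$ from $V$, then $\operatorname{cap}(W)\ge k\gamma+c_0$ by (5.4).
- If $x$ is at distance $\ell\le R$ from some $v\in V$, then $x$ and $v$ together contribute at least the capacity of such a pair in $\mathbb T$. The Green function of $\mathbb T$ at distance $\ell$ is $b^{-\ell}/\gamma$, so this capacity is $2\gamma/(1+b^{-\ell})\ge4\gamma/3$.

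In both cases $\operatorname{cap}(W)\ge k\gamma+c$, and (6.2) gives the first claim.

By (6.2) and (5.4), the probability that $\mathcal F$ holds and $U$ contains a vertex that is not ordinary is at most $n^{-c_0/\gamma+o(1)}$. Together with the case $k=1$ and the tightness of $\Lambda$, this proves the second claim. ∎

**Lemma 6.3.** *If $g\ge0$ is continuous with compact support in $(0,\infty)$, then $\mu_k(g)\ge Eg(\Lambda)-o(1)$.*

*Proof.* Let $V$ be a uniform $k$-tuple, independent of everything else. It is separated whp. We have $e^{k\psi}g(\Lambda)\le Cn^k$. So Lemma 6.2, the bound on $P(\mathcal E^c)$ and (5.6) give
$$\begin{aligned}\mu_k(g)&=E\big[1\{V\text{ separated},\ V\subset U\}e^{k\psi}g(\Lambda)\big]+o(1)\\&=E\big[1\{V\text{ separated, the root frog avoids }V\text{ up to }t\}\,e^{k\psi^V-\Psi_t^V(V)}g(\Lambda^V)\big]+o(1).\end{aligned}$$
The indicator in the last line equals 1 whp. It is therefore enough to prove that
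$$\psi^V=\psi+o_P(1)\qquad\text{and}\qquad\Psi_t^V(V)\le k\psi+o_P(1). \tag{6.3}$$

Call $x$ *affected* if one of its original frogs hits $V$ within $t$ steps. Given the original model, each frog does so with probability at most $k(t+1)/n$. By (3.1), $EZ_{t_0-R}\le Cne^{-\rho R}$. Hence whp no vertex of $A_{t_0-R}$ is affected, and at most $L$ vertices are affected in all.

The two models use the same frogs at all other vertices, so they then agree up to time $t_0-R$. For $s\le t_0+R$, a vertex that lies in only one of $A_s$ and $A_s^V$ must be within distance $2R$ of an affected vertex. Thus whp
$$|A_s\,\triangle\,A_s^V|\le n^{o(1)}\qquad\text{for all }s\le t_0+R. \tag{6.4}$$
For later $s$, both $a_s$ and $a_s^V$ are $1-o_P(1/L)$, by (5.9), (6.4) and monotonicity. This proves the first part of (6.3).

For the second part, apply Lemma 6.1 to the modified model. It is enough to show that, for each $v\in V$,
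$$\sum_{u=2R+1}^t\mathbf P_v(H_v^+>R,\ X_u\in A_{t-u}^V)\le\gamma\sum_{u=2R+1}^ta_{t-u}+o_P(1). \tag{6.5}$$
Here $\mathbf P_v(H_v^+>R)=\gamma_R=\gamma+O(e^{-cR})$. A term with $t-u>t_0+R$ is at most $\gamma_R$, which is $\gamma a_{t-u}+o_P(1/L)$ uniformly in $u$ by (5.9).

In the other terms $u\ge c\log n$, so $Q^u(v,\cdot)\le n^{-c}$ for some $c>0$. By (6.4) we may replace $A^V_{t-u}$ by $A_{t-u}$ at a total cost of $o(1)$. The vertex $v$ is uniform and independent of the original model. So by (5.3), the resulting terms differ from $\gamma_Ra_{t-u}$ by a total whose mean is at most $L\theta^R$. This proves (6.5). ∎

*Proof of Theorem 3.* Let $g$ be continuous with compact support in $(0,\infty)$, with $0\le g\le1$. Given $\beta>0$, choose a continuous compactly supported $\chi$ with $g\le\chi\le1$ and $E\chi(\Lambda)\ge1-\beta$ for all $n$. By (6.1) and Lemma 6.3,
$$\mu_k(g)\le\mu_k(1)-\mu_k(\chi-g)\le Eg(\Lambda)+\beta+o(1).$$
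Hence $\mu_k(g)=Eg(\Lambda)+o(1)$. Applying this to a multiple of $x^kg(x)$, we get for every $k\ge0$
$$E[(|U^*|)_k\,g(\Lambda);\mathcal E]=E[\Lambda^kg(\Lambda)]+o(1).$$

Pass to any subsequence along which $\Lambda$ converges in law. The limits on the right are the factorial moments of a mixture of Poisson laws with bounded means, and such a measure is determined by its moments. Therefore
$$E[g(\Lambda);\ |U^*|=j]-E\big[g(\Lambda)e^{-\Lambda}\Lambda^j/j!\big]\to0 .$$
We may replace $U^*$ by $U$ because of Lemma 6.2, and $\Lambda$ by $\Lambda_t$ because their ratio tends to 1. Tightness and linearity extend the result to all bounded continuous $g$.

Taking $g=1$ and $j=0$ gives
$$P(\tau_n\le t)=Ee^{-\Lambda_t}+o(1)=P\Big(\bar T+\frac{\log n-\kappa+\xi}{\lambda\gamma}\le t\Big)+o(1)$$
whenever $t-t_*$ is bounded. By Theorem 2, the variable on the right is $t_*+O_P(1)$, so $\tau_n-t_*$ is tight. For integer-valued variables that are tight around $t_*$, this agreement of distribution functions implies that the total variation distance tends to 0. ∎

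*Proof of Theorem 4.* Let
$$t_1=\Big\lfloor\frac{\log n-2\log\log n}{\rho}\Big\rfloor,\qquad s=\Big\lfloor\frac{\log n-3\log\log n}{\lambda\gamma}\Big\rfloor.$$
Let $D$ be the set of vertices that lie outside $A_{t_1}$ and are not visited in the next $s$ steps by the frogs awake at time $t_1$. By (3.1), $E(|A_{t_1}|+sZ_{t_1})=O(n/\log n)$, so $|D|\ge n/2$ whp. Condition on the history up to $t_1$ and on these steps, and suppose $|D|\ge n/2$.

Add independent Poisson frogs on $A_{t_1}$ to the frogs still asleep, and let all of them walk $s$ steps. Let $Y$ count the vertices of $D$ that they miss. If $Y>0$, then $\tau_n>t_1+s$.

The number of these frogs that hit $v$ is Poisson. Reversing the walk and lifting it to $\mathbb T$ shows that its mean is
$$\nu_v=\lambda\sum_{u=0}^s\mathbf P_v(H_v^+>u)\le\lambda\sum_{u=0}^s\gamma_u\le\lambda\gamma s+C.$$
Hence $EY\ge c\log^3n$.

Let $\nu_{vw}$ be the mean number of frogs that hit both $v$ and $w$. The events that $v$ and $w$ are missed have covariance $e^{-\nu_v-\nu_w}(e^{\nu_{vw}}-1)\le e^{-\nu_v}\nu_{vw}$. Also $\sum_w\nu_{vw}\le(s+1)\nu_v\le C\log^2n$. Thus $\operatorname{var}Y\le C(\log^2n)EY$, and Chebyshev's inequality gives $P(Y=0)\le C/\log n$. ∎

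## References

Abdullah, M., Cooper, C. and Draief, M. (2015). Viral processes by random walks on random regular graphs. *Ann. Appl. Probab.* **25** 477–522.

Bauerschmidt, R., Huang, J. and Yau, H.-T. (2019). Local Kesten–McKay law for random regular graphs. *Comm. Math. Phys.* **369** 523–636.

Benjamini, I., Fontes, L. R., Hermon, J. and Machado, F. P. (2020). On an epidemic model on finite graphs. *Ann. Appl. Probab.* **30** 208–258.

Benjamini, I. and Schramm, O. (1996). Percolation beyond $\mathbb Z^d$, many questions and a few answers. *Electron. Commun. Probab.* **1** 71–82.

Bollobás, B. (1980). A probabilistic proof of an asymptotic formula for the number of labelled regular graphs. *European J. Combin.* **1** 311–316.

Cartern, N., Dygert, B., Junge, M., Lacina, S., Litterell, C., Stromme, A. and You, A. (2015). Frog model wakeup time on the complete graph. arXiv:1510.05995.

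Chatterjee, S. and Durrett, R. (2011). Asymptotic behavior of Aldous' gossip process. *Ann. Appl. Probab.* **21** 2447–2482.

Cooper, C., Frieze, A. and Radzik, T. (2009). Multiple random walks in random regular graphs. *SIAM J. Discrete Math.* **23** 1738–1761.

Fountoulakis, N. and Panagiotou, K. (2013). Rumor spreading on random regular graphs and expanders. *Random Structures Algorithms* **43** 201–220.

Friedman, J. (2008). A proof of Alon's second eigenvalue conjecture and related problems. *Mem. Amer. Math. Soc.* **195**, no. 910.

Frieze, A. M. and Grimmett, G. R. (1985). The shortest-path problem for graphs with random arc-lengths. *Discrete Appl. Math.* **10** 57–77.

Hartung, L. and Klippel, A. (2026). Second-order cover time of random regular graphs. arXiv:2610.26363.

Hermon, J. (2018). Frogs on trees? *Electron. J. Probab.* **23**, paper 17.

Hoffman, C., Johnson, T. and Junge, M. (2019). Cover time for the frog model on trees. *Forum Math. Sigma* **7** e41.

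Lubetzky, E. and Sly, A. (2010). Cutoff phenomena for random walks on random regular graphs. *Duke Math. J.* **153** 475–510.

Morrow, G. J., Schinazi, R. B. and Zhang, Y. (1994). The critical contact process on a homogeneous tree. *J. Appl. Probab.* **31** 250–255.

Pittel, B. (1987). On spreading a rumor. *SIAM J. Appl. Math.* **47** 213–223.

Vapnik, V. N. and Chervonenkis, A. Ya. (1971). On the uniform convergence of relative frequencies of events to their probabilities. *Theory Probab. Appl.* **16** 264–280.
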